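# Short proofs of the trichotomy and continuum theorems for real Lomonosov algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kissin, Shulman and Turovskii showed that a weakly closed transitive algebra on a real Banach space, containing a non-zero compact operator, is of real, complex or quaternion type. They characterized each type by a density property and by ranks. They also found a continuum of pairwise non-similar algebras of each non-real type on a separable Hilbert space. We give short proofs of these results. The density theorem follows from one elimination step, without Jacobson's density theorem. The continuum comes from a determinant inequality for $2\times2$ or $4\times4$ matrices, without unbounded operators or the theory of operator ranges.

## 1. The theorems and what is new

Let $X$ be an infinite-dimensional real Banach space. Subalgebras of $B(X)$ need not be unital or closed. An algebra $\mathcal A\subset B(X)$ is *transitive* if $\mathcal Ax$ is dense in $X$ for every $x\neq0$. We use the following terminology from [KST].

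- An *$L$-algebra* is a transitive algebra containing a non-zero finite-rank operator.
- A *Lomonosov algebra* is a strongly (equivalently, weakly) closed transitive algebra containing a non-zero compact operator.
- $\mathcal A$ is *$(1/k)$-dense* if, for every $n$, every linearly independent set $W\subset X$ of $kn$ vectors, all $y_1,\dots,y_n\in X$ and every $\varepsilon>0$, there are $x_1,\dots,x_n\in W$ and $A\in\mathcal A$ with $\|Ax_i-y_i\|<\varepsilon$ for all $i$.

For an $L$-algebra $\mathcal A$, let $\mathcal F$ be its ideal of finite-rank operators, and let $Y$ be the linear span of their ranges. Let $\mathbb D$ be the algebra of all linear maps $Y\to Y$, bounded or not, that commute with $\mathcal F$. Then $\mathcal A$ is of *real*, *complex* or *quaternion type* if $\mathbb D$ is isomorphic to $\mathbb R$, $\mathbb C$ or $\mathbb H$, respectively.

The main result of [KST] has two parts, and we prove both.

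**Theorem A (trichotomy and density).** *Every Lomonosov algebra is an $L$-algebra. Let $\mathcal A$ be any $L$-algebra, and let $d$ be the least rank of a non-zero operator in $\mathcal A$. Then:*

1. *$\mathbb D$ is isomorphic to $\mathbb R$, $\mathbb C$ or $\mathbb H$, and $\dim\mathbb D=d$. The rank of every operator in $\mathcal F$ is a multiple of $d$.*
2. *$\mathcal A$ is $(1/k)$-dense if and only if $k\ge d$. In particular, every $L$-algebra is $(1/4)$-dense.*
3. *The strong closure of $\mathcal A$ has the same type as $\mathcal A$. It equals $B(X)$ if and only if this type is real.*

**Theorem B (continuum).** *On a separable infinite-dimensional real Hilbert space there is a continuum of pairwise non-similar Lomonosov algebras of complex type, and likewise of quaternion type.*

### Previous work

On a complex Banach space the only Lomonosov algebra is the algebra of all operators [L]. The existence of non-zero finite-rank operators in real Lomonosov algebras is due to Lomonosov, Radjavi and Troitsky [LRT, Lemma 5.5]; see also [KST, Corollary 2.2] and [LS].

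The rest of Theorem A is due to [KST], in results 2.3, 2.10 and 2.12–2.15, where part 2 is considered for $k=1,2,4$. Theorem B is [KST, Corollaries 3.6 and 4.10]. All numbering and comparisons refer to the arXiv version of [KST]. I know of no other proofs of these results.

In [KST], the density theorem is proved by applying Jacobson's density theorem on $Y$ and then transferring the result to $X$. The transfer rests on a perturbation argument, Lemma 2.8, which is the longest step. The converse uses closability of the elements of $\mathbb D$, and the rank formula uses Jacobson's theorem again.

For Theorem B, [KST] constructs the complex examples from closed unbounded complex structures and their adjoints. The quaternion examples need a separate theory of closed regular representations of the quaternion group. Both cases then use two theorems on operator ranges: their representation by generic pairs of subspaces, and their classification up to isomorphism [FW].

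### What is new

- **Density is proved directly on $X$** by a dimension count and one subtraction (Lemma 2). This replaces both Jacobson's theorem and the transfer from $Y$ to $X$. The argument does not involve $\mathbb D$ and does not distinguish the three types.
- **Theorem B is proved for both types at once.** The examples are algebras of matrices on weighted sequence spaces, distinguished by a finite-dimensional inequality (Lemma 5).
- **The proofs give more.** The $dn$ vectors of the density theorem can be replaced by $d(n-1)+1$, and this number is optimal. Theorem B holds on every infinite-dimensional real Banach space with a Schauder basis.

Beyond elementary facts, we use three classical theorems, all of which the proof in [KST] also relies on. The last two are needed only to pass from a compact operator to a finite-rank one.

- **Frobenius.** A finite-dimensional unital associative real algebra without zero divisors is isomorphic to $\mathbb R$, $\mathbb C$ or $\mathbb H$.
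- **Schauder.** A continuous map of a closed ball in a Banach space into a compact subset of that ball has a fixed point.
- **Riesz.** If $G$ is a compact operator on a complex Banach space, there is a finite-rank projection $P$ commuting with $G$ such that $\|G^n(1-P)\|\to0$. It is the spectral projection for $\{|\lambda|\ge1\}$.

Section 4, which is not needed for Theorems A and B, gives a non-unital Lomonosov algebra. This answers a question in [KST].

## 2. Proof of Theorem A

Let $\mathcal A$ be an $L$-algebra. The subspace $Y$ is non-zero and $\mathcal A$-invariant, hence dense. A finite-rank operator maps any dense subspace onto its whole range. So for $K\in\mathcal F$ and $x\ne0$,
$$KY=KX=K\mathcal Ax\subset\mathcal Fx .$$
Since $\mathcal Fx$ is a subspace of $Y$, it follows that
$$\mathcal Fx=Y\qquad\text{for every non-zero }x\in X. \tag{1}$$
This is the argument of [KST, Lemma 2.4], where it is stated for $x\in Y$. We use it for all $x\in X$.

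Fix $T\in\mathcal A$ of the least positive rank $d$. Put $Z=TX=TY$, and fix a non-zero $z\in Z$. The use of an operator of least rank is familiar from proofs of Burnside's theorem, such as [LR].

**Lemma 1.** *Part 1 of Theorem A holds.*

*Proof.* Each $S\in\mathbb D$ preserves the range $KX=KY$ of each $K\in\mathcal F$. In particular it preserves $Z$. If $Sy=0$ for some $y\neq0$, then $SY=S\mathcal Fy=\mathcal FSy=0$. Hence $\mathbb D$ has no zero divisors, and $S\mapsto Sz$ is an injective linear map $\mathbb D\to Z$.

To see that this map is onto, let $u\in Z$. If $K\in\mathcal F$ and $Kz=0$, then $\operatorname{rank}KT<d$, so $KT=0$ and $Ku=0$. Therefore
$$S(Kz)=Ku\qquad(K\in\mathcal F)$$
defines a linear map on $Y=\mathcal Fz$, and this map commutes with $\mathcal F$. We have $KSz=SKz=Ku$ for all $K\in\mathcal F$, so $Sz=u$ by (1).

Thus $\dim\mathbb D=d$, and Frobenius's theorem applies. Each range $KX$, $K\in\mathcal F$, is a vector space over $\mathbb D$, so its real dimension is a multiple of $d$. ∎

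Call a tuple $(x_1,\dots,x_m)$ in $X$ *free* if
$$\{(Kx_1,\dots,Kx_m):K\in\mathcal F\}=Y^m .$$
The next lemma is the density theorem. As in the usual proof of Jacobson's theorem, we add one vector at a time, but a dimension count takes the place of the commutant.

**Lemma 2.** *If $W\subset X$ and $\dim\operatorname{span}W>d(n-1)$, then there is a free $n$-tuple of elements of $W$.*

*Proof.* We start from the empty tuple and show how to extend a free tuple $(x_1,\dots,x_m)$ with $m<n$.

Since $z\in TY$, freeness gives $R_1,\dots,R_m\in T\mathcal F$ with $R_ix_j=\delta_{ij}z$. Each $R_i$ has rank at most $d$, and $\dim\operatorname{span}W>dm$. So some non-zero $x\in\operatorname{span}W$ is killed by every $R_i$. By (1), choose $K\in\mathcal F$ with $Kx\neq0$, and $B_i\in\mathcal F$ with $B_iz=Kx_i$. Put
$$N=K-\sum_{i=1}^mB_iR_i\in\mathcal F .$$
Then $Nx_1=\dots=Nx_m=0$, while $Nx=Kx\ne0$. Hence $Nw\ne0$ for some $w\in W$.

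By (1), the operators in $\mathcal FN$ send $(x_1,\dots,x_m,w)$ to every tuple $(0,\dots,0,y)$ with $y\in Y$. Since $(x_1,\dots,x_m)$ is free, so is $(x_1,\dots,x_m,w)$. ∎

With one vector fewer, even approximation fails.

**Lemma 3.** *For each $n\ge2$ there are a linearly independent set $W$ of $d(n-1)$ vectors, and vectors $y_1,\dots,y_n$, such that no $x_1,\dots,x_n\in W$ and $A\in\mathcal A$ satisfy $\|Ax_i-y_i\|<1/\|T\|$ for all $i$.*

*Proof.* The space $Y$ is infinite-dimensional, so it contains $n-1$ independent $\mathbb D$-lines. Let $W$ be the union of real bases of these lines.

If $u,v\in W$ lie on the same line, then $v=Su$ for some $S\in\mathbb D$. Hence $TAv=S(TAu)$ for all $A\in\mathcal A$. The map $S$ is bounded on the finite-dimensional space $Z$, and $W$ is finite. So there is a constant $C\ge1$ with
$$\|TAv\|\le C\|TAu\|$$
for all such pairs $u,v$ and all $A\in\mathcal A$.

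Choose $y$ with $\|Ty\|=1$ and put $y_i=(2C)^iy$. Suppose that $x_1,\dots,x_n$ and $A$ as in the statement exist. Two of the vectors, say $x_i$ and $x_j$ with $i<j$, lie on the same line. Then
$$(2C)^j-1<\|TAx_j\|\le C\|TAx_i\|<C(2C)^i+C .$$
This is impossible, because $(2C)^j-C(2C)^i\ge C(2C)^i\ge C+1$. ∎

*Proof of part 2.* If $k\ge d$, then $kn>d(n-1)$. Lemma 2 and the density of $Y$ show that $\mathcal A$ is $(1/k)$-dense. If $k<d$, take $n=d$. Then $kn\le d(n-1)$, and any $kn$ vectors from the set in Lemma 3 show that $\mathcal A$ is not $(1/k)$-dense. ∎

*Proof of part 3.* The strong closure $\overline{\mathcal A}$ is an $L$-algebra. The inequalities defining $(1/k)$-density are strongly open conditions on $A$, so $\mathcal A$ and $\overline{\mathcal A}$ are $(1/k)$-dense for the same $k$. By parts 1 and 2, they have the same type.

The algebra $B(X)$ contains rank-one operators, so it has real type. Conversely, let $d=1$. A free tuple has distinct entries and stays free under permutations. So Lemma 2 says that every linearly independent tuple is free. As $Y$ is dense, this gives $\overline{\mathcal A}=B(X)$. ∎

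It remains to show that Lomonosov algebras are $L$-algebras. We include a proof for completeness. It combines Lomonosov's fixed-point argument [L] with the device of normalized powers, known from the theory of semigroups of compact operators [RR].

**Lemma 4.** *A norm-closed transitive algebra $\mathcal A$ containing a compact operator $K\ne0$ contains a non-zero finite-rank operator.*

*Proof.* Choose $x_0$ with $\|Kx_0\|>\|K\|$, and let $B$ be the closed ball of radius $1$ about $x_0$. Neither $B$ nor the compact set $Q=\overline{KB}$ contains $0$. By transitivity, finitely many open sets $\{y:\|A_iy-x_0\|<1\}$, with $A_i\in\mathcal A$, cover $Q$. Let $(\varphi_i)$ be a subordinate partition of unity on $Q$.

The continuous map $x\mapsto\sum_i\varphi_i(Kx)A_iKx$ sends $B$ into a compact subset of $B$. By Schauder's theorem it has a fixed point $x\ne0$. The compact operator $G=\sum_i\varphi_i(Kx)A_iK\in\mathcal A$ fixes $x$, so $\|G^n\|\ge1$ for all $n$.

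On the complexification of $X$, Riesz's theorem gives
$$\frac{G^n}{\|G^n\|}=\frac{PG^nP}{\|G^n\|}+o(1)$$
in norm, with $P$ of finite rank. The first term on the right is a bounded sequence in a finite-dimensional space of finite-rank operators. So a subsequence of $G^n/\|G^n\|$ converges in norm to a finite-rank operator. On $X$, this limit has norm $1$ and belongs to $\mathcal A$. ∎

This completes the proof of Theorem A.

## 3. Proof of Theorem B

Let $E$ be $\mathbb C$ or $\mathbb H$, regarded as a real space of dimension $d=2$ or $4$. Write $L_qx=qx$, and let $\mathcal L=\{L_q:q\in E\}$. Since $|qx|=|q||x|$, we have $|\det L_q|=|q|^d$.

For $w\ge1$, let $E_w$ be $E$ with the Euclidean norm given by
$$|x|_w^2=|\operatorname{Re}x|^2+w^2|\operatorname{Im}x|^2 .$$
We have $|x|\le|x|_w\le w|x|$. Also $|1|_w=1$ and $|\mathbf i|_w=w$, where $\mathbf i$ is the imaginary unit. Hence, as operators on $E_w$,
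$$\|L_q\|\le w|q|,\qquad \|L_{\mathbf i}\|=w. \tag{2}$$

**Lemma 5.** *Let $a:E_w\to E_v$ and $b:E_v\to E_w$ be real-linear maps with $b\mathcal La\subset\mathcal L$ and $a\mathcal Lb\subset\mathcal L$. Then*
$$|\det(ba)|^{1/d}\le\|a\|\,\|b\|\,\min(v/w,\;w/v).$$

*Proof.* Denote the left side by $\delta$; we may assume $\delta>0$. Then $a$ and $b$ are invertible, so $b\mathcal La=\mathcal L$ by dimension. Write $L_{\mathbf i}=bL_qa$. Taking determinants gives $|q|=1/\delta$. Taking norms and using (2) gives $w\le\|a\|\|b\|\,v/\delta$. This is one of the two bounds. Interchanging $a$ and $b$ gives the other. ∎

### The algebras

For an infinite set $I$ of positive integers, form the real Hilbert space
$$H_I=\bigoplus_{k\in I}E_{k!}.$$
Each $A\in B(H_I)$ has a block matrix with entries $A_{mk}:E_{k!}\to E_{m!}$. Define
$$\mathcal A_I=\{A\in B(H_I):A_{mk}\in\mathcal L\text{ for all }m,k\in I\}.$$
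This is a strongly closed subspace. It is an algebra, since $(AB)_{mk}=\sum_lA_{ml}B_{lk}$ is a convergent series in the finite-dimensional algebra $\mathcal L$.

Let $e_{mk}(q)\in\mathcal A_I$ be the operator with entry $L_q$ in position $(m,k)$ and zeros elsewhere. If $x\in H_I$ has $x_k\neq0$ and $y$ is finitely supported, then $\sum_me_{mk}(y_mx_k^{-1})$ sends $x$ to $y$. So $\mathcal A_I$ is transitive.

The operator $e_{kk}(1)$ has rank $d$. Every non-zero element of $\mathcal A_I$ has an invertible entry, and hence rank at least $d$. By Theorem A(1), $\mathcal A_I$ is a Lomonosov algebra, of complex type if $E=\mathbb C$ and of quaternion type if $E=\mathbb H$.

### Non-similarity

**Claim.** *If $\mathcal A_I$ and $\mathcal A_J$ are similar, then $I\setminus J$ is finite.*

*Proof.* Let $U:H_I\to H_J$ be a bounded invertible operator with $U\mathcal A_IU^{-1}=\mathcal A_J$, and put $C=\|U\|\|U^{-1}\|$. Fix $k\in I\setminus J$. For $m\in J$ put
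$$a_m=U_{mk},\qquad b_m=(U^{-1})_{km}.$$
Then $\|a_m\|\|b_m\|\le C$. For every $q\in E$,
$$b_mL_qa_m=\big(U^{-1}e_{mm}(q)U\big)_{kk}\in\mathcal L,\qquad a_mL_qb_m=\big(Ue_{kk}(q)U^{-1}\big)_{mm}\in\mathcal L .$$
So Lemma 5 applies to $a_m$ and $b_m$. Taking $q=1$, we can write $b_ma_m=L_{\lambda_m}$, where $|\lambda_m|=|\det(b_ma_m)|^{1/d}$.

The $(k,k)$ entry of the identity $U^{-1}U=1$ gives $\sum_{m\in J}\lambda_m=1$. Since $k\notin J$, Lemma 5 yields
$$1\le\sum_{m\in J}|\lambda_m|\le C\Big(\sum_{1\le m<k}\frac{m!}{k!}+\sum_{m>k}\frac{k!}{m!}\Big)\le C\Big(\frac2k+\frac1k\Big).$$
Here we used $\sum_{1\le m<k}m!\le2(k-1)!$ and $k!/m!\le(k+1)^{k-m}$ for $m>k$. Thus $k\le3C$. ∎

For $1\le t<2$, put $I_t=\{\lfloor2^nt\rfloor:n\ge1\}$. The number $\lfloor2^nt\rfloor$ lies in $[2^n,2^{n+1})$. So these sets are infinite, and any two of them have finite intersection. By the Claim, the algebras $\mathcal A_{I_t}$ are pairwise non-similar. Each $H_{I_t}$ is isometric to the given Hilbert space, and Theorem B follows. ∎

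**Remark (spaces with a basis).** Theorem B holds on any infinite-dimensional real Banach space with a Schauder basis. Normalize the basis and split it into consecutive blocks of $d$ vectors. Label the blocks by the elements of $I$ in increasing order. Identify the span of block $k$ with $E_{k!}$ by sending its $d$ vectors to an orthonormal basis.

These identifications, their inverses and the block projections are uniformly bounded. The block projections sum strongly to the identity. So the proof above applies unchanged, except that $C$ is multiplied by a constant depending only on the basis.

## 4. A by-product: a non-unital Lomonosov algebra

Question 2 of [KST, Section 5] asks whether every Lomonosov algebra contains the identity. Matrices over $E$ on a different sequence space show that the answer is no, for both non-real types.

Let $H$ be the space of sequences $x=(x_n)_{n\ge1}$ in $E$ for which
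$$\|x\|^2=\sum_n4^{-n}|x_n|^2+\sum_{n\text{ odd}}4^n|\operatorname{Re}(x_n-x_{n+1})|^2+\sum_{n\text{ even}}4^n|\operatorname{Im}(x_n-x_{n+1})|^2$$
is finite. This is an orthogonal sum of finite-dimensional spaces: the real sequences supported on $\{1,2\},\{3,4\},\dots$, and the purely imaginary sequences supported on $\{1\},\{2,3\},\{4,5\},\dots$. So $H$ is a separable real Hilbert space, the coordinates are continuous, and the finitely supported sequences are dense.

Let $\mathcal A$ be the strong closure of the algebra of matrices over $E$ with finitely many non-zero entries, acting on the left. The entries of every operator in $\mathcal A$ lie in $\mathcal L$. As in Section 3, $\mathcal A$ is a Lomonosov algebra whose least positive rank is $d$.

By the Cauchy–Schwarz inequality, the functionals
$$f(x)=\sum_{n\text{ odd}}\operatorname{Re}(x_n-x_{n+1}),\qquad g(x)=\sum_{n\text{ even}}\operatorname{Re}\big((x_n-x_{n+1})\mathbf i^{-1}\big)$$
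are bounded on $H$. The sequences $u=(1,1,\dots)$ and $v=(\mathbf i,\mathbf i,\dots)$ belong to $H$. For a finite matrix $A$, the sequence $Au$ is finitely supported and $Av=(Au)\mathbf i$. Telescoping gives
$$f(Au)+g(Av)=\operatorname{Re}\,(Au)_1 .$$
By continuity this holds for every $A\in\mathcal A$. For the identity operator it would read $0=1$. Hence $\mathcal A$ does not contain the identity.
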